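\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{{\bf k}}
\newcommand{\bb}{{\bf b}}
\newcommand{\bc}{{\bf c}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title[Matrix product formula for wreath Macdonald polynomials]
{A $q$-boson matrix product formula\\ for wreath Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}{\bf Abstract}\end{center}
We give a matrix product formula for Haiman's wreath Macdonald polynomials
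of $\Z_r\wr S_n$, valid for every $r$ and every partition.
Its operators come from a recursively defined $q$-boson representation of a
Zamolodchikov-Faddeev algebra.
The formula unfolds into an explicit sum over fillings, and it identifies the
wreath $P$-polynomials with partial antisymmetrizations of nonsymmetric
Macdonald polynomials.

\section{Introduction}\label{sec:int}

Much of the combinatorics of Macdonald polynomials rests on explicit formulas,
notably sums over fillings \cite{HHL1,HHL2} and matrix products \cite{CGW,GW}.
Haiman \cite{H} proposed a generalization in which the symmetric group is
replaced by $\Z_r\wr S_n$.
These {\em wreath Macdonald polynomials} $H_\lambda$ are the characters of the
fibers of Procesi bundles on cyclic quiver varieties.
Their existence and Schur positivity were proved geometrically in \cite{BF},
but for $r>1$ a lack of direct access has held the subject back; see \cite{OS}.
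They are now known to be eigenvectors of a quantum toroidal algebra \cite{W} and
of difference operators \cite{OSW}, and they can be computed from the tableau
formulas for Pieri coefficients in \cite{RW}.
To our knowledge two basic things have been missing:
a closed formula by fillings or matrix products, and an expression through
nonsymmetric Macdonald polynomials.

We obtain both from the {\em Zamolodchikov-Faddeev (ZF) algebra}, with an operator $Z$
modeled on those that Kuniba and Okado \cite{KO} used for the stationary states of a zero
range process.
One represents the ZF algebra by a recursion that adds one layer of $q$-bosons
at a time, allows any number of particles on a site, and takes a trace.
In our setting the result has the form
\begin{align*}
H_\lambda\;\propto\;\Bigl\langle\,\prod_{i=0}^{r-1}\Bigl(
\Psi_{i,N_i-1}\cdots\Psi_{i,1}\Psi_{i,0}\,
\prod_k Z\bigl(q_1^iX^{[i]}_k\bigr)\Bigr)\Bigr\rangle .
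\end{align*}
Each variable contributes one copy of a commuting operator $Z$, which is an
infinite product of quantum dilogarithm type.
The $r$ alphabets are separated by modes of fermionic ZF operators $\Psi_i$,
one mode for each row of $\lambda$.

Our main result is Theorem \ref{th:main}.
One specialization is the formula above, together with its expansion over fillings
(Corollary \ref{co:H}).
Another writes the wreath $P$-polynomial as the antisymmetrization of a single
nonsymmetric Macdonald polynomial (Corollary \ref{co:P}).
The fillings carry signs in general.
They give a manifestly positive formula when the numbers $\lambda_j-j$,
$1\le j\le\ell(\lambda)$, are distinct modulo $r$.
We do not obtain a positive formula for all $\lambda$.

Several ingredients are borrowed.
The $L$ operator and the trace formula for nonsymmetric Macdonald polynomials
are due to \cite{CGW,BW}; we include proofs to fix conventions.
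Fused operators were applied to modified Macdonald polynomials in \cite{GW}.
Toroidal Fock spaces were built from the double affine Hecke algebra in
\cite{STU,VV,N}, which together with \cite{W} makes a relation like
Corollary \ref{co:P} plausible.
For $r=1$ that corollary is the Weyl character formula for Macdonald polynomials
\cite{M,Mar}, and Theorem \ref{th:main} is close to the factorization of double
Macdonald polynomials \cite{BLM}.

Section \ref{sec:w} recalls the wreath Macdonald polynomials.
Section \ref{sec:zf} constructs the operators and evaluates their traces.
Section \ref{sec:app} states the matrix product formula and its consequences,
and Section \ref{sec:sum} sums up.
Theorem \ref{th:main} is proved in Appendix \ref{ap:proof}.

We fix $r\ge1$, work over $\K=\Q(q_1,q_2)$, and put
\begin{align*}
t=q_1q_2,\qquad u=q_1^{-1},\qquad q=u^r .
\end{align*}
We write $\theta(\cdot)$ for the truth value,
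$(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$ and $(t)_m=\prod_{j=1}^m(1-t^j)$.
For an array $\gamma$, the sum of its entries is $|\gamma|$, and
$\gamma_{<c}=\sum_{d<c}\gamma_d$, with $\gamma_{>c}$ and $\gamma_{\ge c}$ similar.
Unit vectors are $e_c$, and $e_0=0$.
Products of operators are written with the index increasing from left to right.

\section{Wreath Macdonald polynomials}\label{sec:w}

Let $\Lambda$ be the ring of symmetric functions over $\K$ in alphabets
$X^{(i)}$, $i\in\Z/r\Z$.
For $R=\sum_mR_m(q_1,q_2)\tau^m\in\K[\tau]/(\tau^r-1)$, the substitution
$f\mapsto f[RX]$ is defined on power sums by
\begin{align*}
p_k[X^{(i)}]\mapsto\sum_mR_m(q_1^k,q_2^k)\,p_k[X^{(i+m)}].
\end{align*}

Let $\lambda$ be a partition and $N\ge\ell(\lambda)$.
Its {\em beads} are the numbers $\lambda_j+N-j$, $1\le j\le N$.
Divide them by $r$, and let $N_i$ be the number of beads with remainder
$i\in\{0,\ldots,r-1\}$.
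List the quotients in decreasing order, first for remainder $0$, then for
remainder $1$, and so on.
This defines
\begin{align*}
\eta=\eta(\lambda,N)\in\Z_{\ge0}^N
\end{align*}
and a division of $\{1,\ldots,N\}$ into consecutive blocks $B_0,\ldots,B_{r-1}$
of sizes $N_i$.
With $i(a)=i$ for $a\in B_i$, the beads are the numbers $r\eta_a+i(a)$.
Let $\delta\in\Z^N$ be equal to $(N_i-1,\ldots,1,0)$ on each $B_i$.

A superscript $[i]$ will stand for $(i+1-N)$.
The part of $\eta-\delta$ in $B_i$ is a partition $\lambda^{[i]}$.
The tuple $(\lambda^{(i)})_{i\in\Z/r\Z}$ does not depend on $N$ and is the
{\em $r$-quotient} of $\lambda$. Put
\begin{align*}
s_\lambda=\prod_is_{\lambda^{(i)}}[X^{(i)}],\qquad n=|\eta|-|\delta|,\qquad
\nu(\lambda)=\sum_{i=0}^{r-1}i\,|\lambda^{[i]}| .
\end{align*}
Two partitions have the same {\em $r$-core} if they give the same numbers $N_i$.
The $s_\kappa$ with a given core form a basis of $\Lambda$, orthonormal for the Hall
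pairing.
If each $X^{[i]}$ has $N_i$ variables, then $s_\kappa$ vanishes exactly when
$\ell(\kappa)>N$.
We write $\kappa\le\lambda$ if $\kappa$ and $\lambda$ have the same core and size and
$\lambda$ dominates $\kappa$.

By \cite{H,BF} there is a unique $H_\lambda\in\Lambda$ with
\begin{align}\label{H}
H_\lambda[(1-q_1\tau)X]\in\sum_{\kappa\ge\lambda}\K s_\kappa,\qquad
H_\lambda[(1-q_2^{-1}\tau)X]\in\sum_{\kappa\le\lambda}\K s_\kappa,
\end{align}
in which $s_n[X^{(0)}]$ has coefficient $1$.
Conventions in the literature differ by a relabeling of the alphabets; in ours
$H_{(r)}=\sum_{j=0}^{r-1}q_1^js_1[X^{(j)}]$.
The {\em wreath $P$-polynomial} $P_\lambda$ is the multiple of
$H_\lambda[(1-q_2^{-1}\tau)X]$ in which $s_\lambda$ has coefficient $1$. Thus
\begin{align}\label{P}
P_\lambda\in s_\lambda+\sum_{\kappa<\lambda}\K s_\kappa,\qquad
P_\lambda[MX]\in\sum_{\kappa\ge\lambda}\K s_\kappa,
\end{align}
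where
\begin{align}\label{M}
M=t^{-1}\frac{1-q_1\tau}{1-q_2^{-1}\tau}=\frac{1-u\tau^{-1}}{1-ut\tau^{-1}} .
\end{align}

\section{$q$-boson representation of Zamolodchikov-Faddeev algebra}\label{sec:zf}

\subsection{Zamolodchikov-Faddeev algebra}
On functions of $x,y$ define
\begin{align*}
Tf=tf-\frac{tx-y}{x-y}\bigl(f(x,y)-f(y,x)\bigr).
\end{align*}
It commutes with multiplication by symmetric functions and satisfies
\begin{align}\label{T}
(T-t)(T+1)=0,\qquad T(xf)=y\,(T-t+1)f .
\end{align}
We consider operators $C_0(x),\ldots,C_N(x)$ subject to
\begin{align}\label{ZF}
T\bigl[C_c(x)C_d(y)\bigr]=t\,C_d(x)C_c(y)\qquad(0\le c\le d\le N).
\end{align}
This is the ZF algebra for the vector representation of type $A^{(1)}_N$.
For $c=d$ it says $[C_c(x),C_c(y)]=0$.
The indices $1,\ldots,N$ are called {\em colors}.

\subsection{$q$-boson representation}
On the Fock space $F$ with basis $|0\rangle,|1\rangle,\ldots$ let
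\begin{align*}
\bb|j\rangle=|j+1\rangle,\qquad \bc|j\rangle=(1-t^j)|j-1\rangle,\qquad
\bk|j\rangle=t^j|j\rangle,\qquad {\bf h}|j\rangle=j|j\rangle .
\end{align*}
Then
\begin{align}\label{boson}
\bk\bb=t\,\bb\bk,\qquad \bc\bk=t\,\bk\bc,\qquad
\bc^j\bb=t^j\,\bb\bc^j+(1-t^j)\bc^{j-1}.
\end{align}
A {\em layer} consists of one copy $\bb_c,\bc_c,\bk_c$ for each color.
Put $\bb_0=1$, $K_d=\bk_{d+1}\cdots\bk_N$ and
\begin{align}\label{L}
L_{c0}(x)=\bb_c,\qquad
L_{cd}(x)=\begin{cases}
x\,\bb_c\bc_dK_d&(c<d),\\
x\,K_d&(c=d),\\
0&(c>d)
\end{cases}\quad\text{for }d>0 .
\end{align}
For $\alpha,\gamma\in\Z_{\ge0}^N$ put $\bb^\alpha=\prod_c\bb_c^{\alpha_c}$ and
\begin{align*}
\Gamma_\gamma(x)=x^{|\gamma|}\prod_{c=1}^N
\frac{\bk_c^{\gamma_{<c}}\bc_c^{\gamma_c}}{(t)_{\gamma_c}} .
\end{align*}
Take layers $k=0,\ldots,m$.
Starting from $C^{(m+1)}_c=\theta(c=0)$ and $Z^{(m+1)}_\alpha=\theta(\alpha=0)$, define
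\begin{align}\label{rec}
C^{(k)}_c(x)=\sum_{d=0}^NL_{cd}(x)\otimes C^{(k+1)}_d(x),\qquad
Z^{(k)}_\alpha(x)=\sum_{\gamma}\bb^\alpha\,\Gamma_\gamma(x)\otimes Z^{(k+1)}_\gamma(x),
\end{align}
where the first tensor factor is layer $k$.
Write $C_c=C_c^{(0)}$, $Z_\alpha=Z^{(0)}_\alpha$ and $Z=Z_0$.
The recursion for $Z_\alpha$ is modeled on that of \cite{KO}, with the roles of the
inner and outer indices exchanged.

\begin{theorem}\label{th:zf}
The operators $C_c(x)$ satisfy \eqref{ZF}. Moreover
\begin{align}\label{fus}
Z_\alpha(x)\,C_c(-x)=Z_{\alpha+e_c}(tx)\qquad(0\le c\le N).
\end{align}
\end{theorem}

\begin{proof}
Both claims hold at $k=m+1$, and we descend in $k$.
Put $D_0=C_0^{(k+1)}$, $D_a(x)=xC_a^{(k+1)}(x)$ for $a>0$, and $D_{ab}=D_a(x)D_b(y)$.
By \eqref{T} and the induction hypothesis, $TD_{aa}=tD_{aa}$ for all $a$, and
for $0<a<b$ and $a'>0$,
\begin{align*}
TD_{ab}&=tD_{ba},& TD_{ba}&=D_{ab}+(t-1)D_{ba},\\
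TD_{a'0}&=D_{0a'},& TD_{0a'}&=tD_{a'0}+(t-1)D_{0a'} .
\end{align*}
Write $L_{cd}=L_{cd}(1)$. Then \eqref{ZF} for $c\le d$ follows from
$[L_{ca},L_{da}]=0$ for all $a$, together with
\begin{align*}
L_{cb}L_{da}&=tL_{da}L_{cb},&
tL_{ca}L_{db}+(t-1)L_{cb}L_{da}&=tL_{db}L_{ca}&&(0<a<b),\\
L_{c0}L_{da}&=L_{da}L_{c0},&
L_{ca}L_{d0}+(t-1)L_{c0}L_{da}&=tL_{d0}L_{ca}&&(0<a).
\end{align*}
For $c<d=a$ the two relations on the right reduce to $\bc\bb-t\bb\bc=1-t$.
All other cases follow from \eqref{L} and the first two relations in \eqref{boson}.

For \eqref{fus} it suffices to show, with $\Gamma_\gamma=0$ if $\gamma$ has a negative
entry, that
\begin{align}\label{fus2}
\sum_{d=0}^N\Gamma_{\gamma-e_d}(x)L_{cd}(-x)=t^{|\gamma|}\,\bb_c\Gamma_\gamma(x).
\end{align}
For $d>0$ one has
$-x\,\Gamma_{\gamma-e_d}(x)\bc_dK_d=(t^{\gamma_{\ge d}}-t^{\gamma_{>d}})\Gamma_\gamma(x)$.
So the terms $d=0$ and $d>c$ add up to $t^{\gamma_{>c}}\Gamma_\gamma(x)\bb_c$,
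which settles $c=0$.
For $c>0$ the term $d=c$ is $-t^{\gamma_{>c}}(1-t^{\gamma_c})$ times $\Gamma_\gamma(x)$
with $\bc_c^{\gamma_c}$ replaced by $\bc_c^{\gamma_c-1}$.
The last and the first relation in \eqref{boson} now give \eqref{fus2}.
\end{proof}

Since $C_0(0)=1$ and the $C_0(x)$ commute, we can write
$C_0(x)=\exp\sum_{j\ge1}x^jI_j/j$ with commuting $I_j$.
The equation $Z(tx)=Z(x)C_0(-x)$ and $Z(0)=1$ determine $Z$. Hence
\begin{align}\label{exp}
Z(-x)=\exp\Bigl(-\sum_{j\ge1}\frac{x^jI_j}{j(1-t^j)}\Bigr)
=\prod_{j\ge0}C_0(t^jx)^{-1}.
\end{align}

\subsection{Explicit formula}
Fix any $\eta\in\Z_{\ge0}^N$ and take $m=\max_c\eta_c$.
For $0\le k\le\eta_c$ put
\begin{equation}\label{v}
\begin{split}
v_{c,k}&=q^{\eta_c-k}\,t^{\#\{d>c\,:\,k\le\eta_d<\eta_c\}-\#\{d<c\,:\,\eta_d>\eta_c\}},\\
z_{c,k}&=v_{c,k}\,t^{\#\{d<c\,:\,\eta_d>k\}} .
\end{split}
\end{equation}
Let $F_{c,k}$ be the Fock space of color $c$ in layer $k$.
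Define $\langle\,\cdot\,\rangle_\eta$ as the tensor product of the following
functionals on operators $A$ on $F_{c,k}$:
\begin{itemize}
\item $\mathrm{Tr}(v_{c,k}^{\bf h}A)$ if $k<\eta_c$;
\item the coefficient of $|1\rangle$ in $A|0\rangle$ if $k=\eta_c$;
\item the coefficient of $|0\rangle$ in $A|0\rangle$ if $k>\eta_c$.
\end{itemize}
The traces are power series in $q$, and they sum to rational functions.

Consider a product $\mathcal O=\mathcal O_1\cdots\mathcal O_L$ which contains each of
$C_1,\ldots,C_N$ once and any number of factors $Z$.
Call a position $p$ {\em hard} if $\mathcal O_p$ is some $C_c$ and {\em soft} otherwise.
If $x_p$ is the argument of $\mathcal O_p$, put $\hat x_p=x_p$ for hard $p$ and
$\hat x_p=x_p/(1-t)$ for soft $p$.

A {\em filling} assigns a position $\sigma(c,k)$ to each pair $(c,k)$ with
$0\le k\le\eta_c$, subject to two rules:
\begin{enumerate}
\item $\sigma(c,0)$ is the position of $C_c$;
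\item if $d<c$ and $\sigma(c,k)$ is hard, then it differs from $\sigma(d,k)$ and
$\sigma(d,k+1)$ whenever these are defined.
\end{enumerate}
For given $(c,k)$ write $p=\sigma(c,k)$, $p'=\sigma(c,k+1)$ and $z=z_{c,k}$, and let $s$
run over the multiset $S=\{\sigma(d,k+1): d<c,\ \eta_d>k\}$. Set
\begin{align}\label{w}
w_{c,k}=\begin{cases}
t^{\#\{s<p\}}&\text{if }k=\eta_c,\\[1mm]
1&\text{if }p'=p\text{ is hard},\\[1mm]
t^{\#\{p'<s<p\}}\dfrac{1-t}{1-tz}&\text{if }p'<p,\\[3mm]
t^{-\#\{p\le s\le p'\}}\dfrac{z(1-t)}{1-tz}&\text{otherwise},
\end{cases}
\qquad \mathrm{wt}(\sigma)=\prod_{c,k}w_{c,k}.
\end{align}

\begin{theorem}\label{th:fill}
With $\Omega^0_\eta=\prod_c\prod_{k<\eta_c}(1-z_{c,k})^{-1}$,
\begin{align*}
\langle\mathcal O\rangle_\eta=\Omega^0_\eta\sum_\sigma\mathrm{wt}(\sigma)
\prod_c\prod_{k=1}^{\eta_c}\hat x_{\sigma(c,k)} .
\end{align*}
\end{theorem}

\begin{proof}
Expand every factor by \eqref{rec}.
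We say that a color enters layer $k$ in a factor if it occurs in the index of
$C^{(k)}$ or $Z^{(k)}$ there.
The occupation number of $F_{c,k}$ changes by the number of times $c$ enters layer $k$
minus the number of times it enters layer $k+1$.
The functional requires this change to be $\theta(k=\eta_c)$.
So $c$ enters layer $k$ exactly once for $k\le\eta_c$ and never afterwards.
Let $\sigma(c,k)$ be the factor in which it does.
Rule (2) expresses that a hard factor carries one index at a time and that
$L_{cd}=0$ for $0<d<c$.

The operator on $F_{c,k}$ has one $\bk$ at each $s\in S$, a $\bb$ at $p$, and a $\bc$
at $p'$ if $k<\eta_c$.
The exception is that $\bb$ and $\bc$ are both absent if $p=p'$ is hard.
Inside a soft factor the order is $\bb,\bk,\bc$.
For $k=\eta_c$ this gives the first line of \eqref{w}.
For $k<\eta_c$ we have $v_{c,k}t^{|S|}=z$.
If $e$ factors $\bk$ stand between $\bb$ and $\bc$, the traces in the three remaining
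cases are
\begin{align*}
\sum_{j\ge0}z^j,\qquad t^e\sum_{j\ge0}z^j(1-t^{j+1}),\qquad
t^{-e}\sum_{j\ge0}z^j(1-t^j).
\end{align*}
Each equals $w_{c,k}/(1-z)$.
\end{proof}

\section{Application to wreath Macdonald polynomials}\label{sec:app}

\subsection{Nonsymmetric Macdonald polynomials}
Let $T_a$ be the operator $T$ in the variables $x_a,x_{a+1}$, and put
\begin{align*}
\omega f=f(x_2,\ldots,x_N,x_1/q),\qquad
\mathcal Y_c=t^{c-1}T_{c-1}^{-1}\cdots T_1^{-1}\,\omega\,T_{N-1}\cdots T_c .
\end{align*}
We use the following facts on the basis $E_\alpha=E_\alpha(x;q,t)$,
$\alpha\in\Z_{\ge0}^N$, of the polynomial ring.
They are stated in the conventions of \cite{HHL2}, where for instance
$E_{(0,1)}=x_2+\frac{1-t}{1-qt}x_1$.
For (E1)--(E3) see \cite{C,M,HHL2}; (E4) is the Cauchy identity of Mimachi and Noumi
\cite{MN}.

\begin{itemize}
\item[(E1)] Up to a scalar, $E_\alpha$ is the only polynomial with
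$\mathcal Y_cE_\alpha=q^{-\alpha_c}t^{k_c}E_\alpha$ for all $c$, where
$k_c=\#\{d<c:\alpha_d>\alpha_c\}+\#\{d>c:\alpha_d\ge\alpha_c\}$.

\item[(E2)] $E_\alpha\in x^\alpha+\sum_{\gamma\prec\alpha}\Q(q,t)x^\gamma$.
The Bruhat order $\prec$ is generated by the following steps, for $a<b$ and
$\alpha_a<\alpha_b$: $\alpha\succ s_{ab}\alpha$, and
$s_{ab}\alpha\succ\alpha+e_a-e_b$ if $\alpha_b-\alpha_a>1$.
Here $s_{ab}$ exchanges the entries $a$ and $b$.

\item[(E3)] $E_{(\alpha_N+1,\alpha_1,\ldots,\alpha_{N-1})}=q^{\alpha_N}x_1\,\omega E_\alpha$.
If $\alpha_a>\alpha_{a+1}$, then
$E_{s_{a,a+1}\alpha}\in T_aE_\alpha+\Q(q,t)E_\alpha$.

\item[(E4)] There are nonzero constants $a_\alpha\in\Q(q,t)$ such that
\begin{align*}
\sum_\alpha a_\alpha E_\alpha(x;q,t)E_\alpha(z;q^{-1},t^{-1})
=\prod_{b}\frac1{1-x_bz_b}\prod_{a<b}\frac{1-tx_az_b}{1-x_az_b}
\prod_{a,b}\frac{(qtx_az_b;q)_\infty}{(qx_az_b;q)_\infty}.
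\end{align*}
\end{itemize}

The case $J=0$ of the next statement is due to Borodin and Wheeler \cite{BW}.

\begin{proposition}\label{pr:E}
Put $\Omega_\eta=t^{\#\{d<c\,:\,\eta_d>\eta_c\}}\,\Omega^0_\eta$, where the exponent counts
pairs $(d,c)$. For all $J\ge0$,
\begin{align*}
\bigl\langle C_0(\xi_1)\cdots C_0(\xi_J)\,C_1(x_1)\cdots C_N(x_N)\bigr\rangle_\eta
=\Omega_\eta\,E_{(0^J,\eta)}(\xi,x).
\end{align*}
\end{proposition}

\begin{proof}
First let $J=0$.
For a permutation $\pi$ of the colors put
$F_\pi=\langle C_{\pi_1}(x_1)\cdots C_{\pi_N}(x_N)\rangle_\eta$. We claim that
\begin{align}\label{cyc}
F_{\pi_1\pi_2\ldots\pi_N}=v_{\pi_1,0}\;\omega F_{\pi_2\ldots\pi_N\pi_1}.
\end{align}
Fix a term of the expansion, and let $j_k$ be the index entering layer $k$ in the first
factor.
We compare its value with the value obtained when this factor is moved to the right end.
In layer $k$ the ratio has two sources.
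\begin{itemize}
\item If $c=j_k\neq0$, there is a factor $v_{c,k}$.
For $k<\eta_c$ it comes from moving $\bb_c$ around the trace.
For $k=\eta_c$ it arises because the $\#\{d<c:\eta_d>k\}$ operators $\bk_c$ act as $1$
before the move and as $t$ after it.
\item If $c=j_{k+1}\ne0$, there is a factor $t^{g}/v_{c,k}$ with
$g=\#\{d>c:\eta_d=k\}$.
Here $1/v_{c,k}$ comes from moving $\bc_c$ around the trace, and $t^g$ comes from
those $\bk_d$ in $K_c$ with $\eta_d=k$.
\end{itemize}
If $j_k=j_{k+1}$, the operators $\bb_c,\bc_c$ are absent and the two factors $v_{c,k}^{\pm1}$
cancel.
By \eqref{v} we have $t^gv_{c,k+1}/v_{c,k}=q^{-1}$.
So the total ratio is $v_{j_0,0}\,q^{-\#\{k\ge1:j_k\neq0\}}$.
The exponent of $q^{-1}$ is the degree of the term in $x_1$, and \eqref{cyc} follows.

By \eqref{ZF}, the polynomial $F=F_{12\ldots N}$ satisfies
\begin{align*}
F_{1\ldots\hat c\ldots N\,c}=t^{c-N}T_{N-1}\cdots T_cF,\qquad
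F_{c\,1\ldots\hat c\ldots N}=t^{1-c}T_1\cdots T_{c-1}F .
\end{align*}
With \eqref{cyc} this gives $\mathcal Y_cF=t^{N-c}v_{c,0}^{-1}F=q^{-\eta_c}t^{k_c}F$.
So $F$ is a multiple of $E_\eta$ by (E1).

In a filling with monomial $x^\eta$, the entries of level $k$ are distinct and
$\#\{c:\eta_c\ge k\}$ in number.
This forces them to form the set $\{a:\eta_a\ge k\}$.
If $\sigma(c,k)=c$ for all $c$, rule (2) then gives $\sigma(d,k+1)\le d$ for all $d$,
and hence equality.
So the only such filling is $\sigma(c,k)=c$, and it contributes $\Omega_\eta$.

For $J>0$ apply this to $(0^J,\eta)$.
The first $J$ colors enter layer $0$ only.
There $L_{cd}=\bb_cL_{0d}$ for $c\le J$ and every index $d$ that can occur, and no $K_d$
that occurs contains $\bk_c$.
These colors therefore act as $C_0$.
The remaining twists $v_{c,k}$ and the constant $\Omega$ are unchanged.
\end{proof}

Since $C_0(0)=1$, Proposition \ref{pr:E} and (E3) imply
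\begin{align}\label{res}
E_\alpha(0,x_2,\ldots,x_N)=\theta(\alpha_1=0)\,E_{(\alpha_2,\ldots,\alpha_N)}(x_2,\ldots,x_N).
\end{align}

\subsection{Matrix product construction}
From now on $\eta=\eta(\lambda,N)$.
Let $\psi_1,\ldots,\psi_N$ be Grassmann variables commuting with the $q$-bosons.
We extend $\langle\,\cdot\,\rangle_\eta$ by taking the coefficient of $\psi_1\cdots\psi_N$,
and we attach one operator to each block:
\begin{align*}
\Psi_i(x)=\sum_{c\in B_i}\psi_c\,C_c(x)=\sum_{j\ge0}\Psi_{i,j}\,x^j .
\end{align*}
By \eqref{ZF} these obey the fermionic ZF relations
\begin{align*}
T[\Psi_i(x)\Psi_i(y)]=-\Psi_i(x)\Psi_i(y),\qquad
T[\Psi_i(x)\Psi_j(y)]=-t\,\Psi_j(x)\Psi_i(y)\quad(i<j).
\end{align*}
Let $G$ be the group of permutations preserving every block, and put
\begin{align*}
\Alt=\sum_{g\in G}\sgn(g)\,g,\qquad
\Delta=\prod(x_a-x_b),\qquad \Delta_t=\prod(x_a-t^{-1}x_b),
\end{align*}
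where the products run over pairs $a<b$ in a common block.
Finally set
\begin{align}\label{xy}
x_a=q_1^{i(a)}y_a,\qquad Y^{[i]}=\sum_{a\in B_i}y_a .
\end{align}

\begin{theorem}\label{th:main}
For every $r\ge1$, every partition $\lambda$, every $N\ge\ell(\lambda)$ and arbitrary
finite alphabets $X^{[i]}=\sum_kX^{[i]}_k$,
\begin{align*}
\Bigl\langle\,\prod_{i=0}^{r-1}\Bigl(\prod_{a\in B_i}\Psi_i(x_a)
\prod_kZ\bigl(-tq_1^iX^{[i]}_k\bigr)\Bigr)\Bigr\rangle_\eta
=q_1^{\nu(\lambda)}\,\Omega_\eta\,\Delta_t\;
P_\lambda\Bigl[Y+\frac{X}{1-q_2^{-1}\tau}\Bigr].
\end{align*}
\end{theorem}

The proof is in Appendix \ref{ap:proof}.
We draw two consequences, setting first $X$ and then $Y$ to zero.

\begin{corollary}\label{co:P}
Under \eqref{xy},
\begin{align*}
P_\lambda[Y]=q_1^{-\nu(\lambda)}\,\Delta^{-1}\Alt E_\eta(x;\,q_1^{-r},\,q_1q_2).
\end{align*}
Hence for $\kappa\le\lambda$ with $\ell(\kappa)\le N$, the coefficient of $s_\kappa$ in
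$P_\lambda$ is
\begin{align*}
q_1^{\nu(\kappa)-\nu(\lambda)}\,\frac{\Omega^0_\eta}{\Omega_\eta}
\sum_{g\in G}\sgn(g)\sum_\sigma\mathrm{wt}(\sigma).
\end{align*}
The inner sum is over the fillings for $C_1\cdots C_N$ with monomial $x^{g\eta(\kappa,N)}$.
\end{corollary}

\begin{proof}
Put $X=0$ in Theorem \ref{th:main} and use \eqref{Alt} below.
Then apply Proposition \ref{pr:E}, Theorem \ref{th:fill} and the bialternant formula
for Schur polynomials.
\end{proof}

\begin{corollary}\label{co:H}
Let
\begin{align*}
\mathcal T_\lambda=\Bigl\langle\,\prod_{i=0}^{r-1}\Bigl(
\Psi_{i,N_i-1}\cdots\Psi_{i,0}\prod_kZ\bigl(q_1^iX^{[i]}_k\bigr)\Bigr)\Bigr\rangle_\eta .
\end{align*}
Then
\begin{align*}
\mathcal T_\lambda=(-t)^{-n}q_1^{\nu(\lambda)}\,\Omega_\eta\,
P_\lambda\Bigl[\frac{X}{1-q_2^{-1}\tau}\Bigr].
\end{align*}
Thus $H_\lambda$ is $\mathcal T_\lambda$ divided by its value at the single variable
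$X^{(0)}=1$. Explicitly,
\begin{align}\label{Hfill}
\mathcal T_\lambda=\frac{\Omega^0_\eta}{(1-t)^n}\sum_{g\in G}\sgn(g)\sum_\sigma
\mathrm{wt}(\sigma)\prod_{\sigma(c,k)\ \mathrm{soft}}x_{\sigma(c,k)} .
\end{align}
The inner sum is over the fillings for
$\prod_i\bigl(\prod_{a\in B_i}C_{g(a)}\prod_kZ(q_1^iX_k^{[i]})\bigr)$
in which the $a$th hard position occurs exactly $\delta_a$ times in the levels $k\ge1$.
\end{corollary}

\begin{proof}
Take the coefficient of $x^\delta$ in Theorem \ref{th:main}.
Its coefficient in $\Delta_t$ is $1$, and $\Delta_t$ has degree $|\delta|$.
So only the part of $P_\lambda$ of degree $0$ in $Y$ and degree $n$ in $X$ contributes.
Formula \eqref{Hfill} is Theorem \ref{th:fill}.
\end{proof}

\begin{remark}\label{re:pos}
Suppose that the numbers $\lambda_j-j$, $1\le j\le\ell(\lambda)$, are distinct modulo $r$,
and take $N=\ell(\lambda)$.
Then $G$ is trivial and $\delta=0$, so all entries in the levels $k\ge1$ are soft.
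Up to a common factor, every weight \eqref{w} is a monomial in $q$ and $t$.
The normalizing value comes from a single filling.
Hence \eqref{Hfill} writes $H_\lambda$ as a sum over fillings with one Laurent monomial
in $q_1,q_2$ each, and with no signs, as in \cite{HHL1}.
\end{remark}

\begin{example}
Let $r=2$, $\lambda=(2,2)$ and $N=2$.
Then $\eta=(1,1)$, $z_{1,0}=q$ and $z_{2,0}=qt$.
The positions are $C_1$, the variables of $X^{(1)}$, $C_2$, and the variables of
$q_1X^{(0)}$, in this order.
Put $s=\sigma(1,1)$ and $p'=\sigma(2,1)$.
Up to a common factor the weights are as follows.
\begin{itemize}
\item If $p'$ is in $X^{(1)}$, the weight is $t$ when $s$ is in $X^{(1)}$ to the right of
$p'$, and $1$ otherwise.
\item If $p'$ is in $X^{(0)}$, the weight is $q$ when $s$ is in $X^{(0)}$ weakly to the left
of $p'$, and $qt$ otherwise.
\end{itemize}
Since $qq_1^2=1$ and $q_1(1+qt)=q_1+q_2$, we get
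\begin{align*}
H_{(2,2)}={}&s_2[X^{(0)}]+s_2[X^{(1)}]+(q_1+q_2)\,s_1[X^{(0)}]s_1[X^{(1)}]\\
&+q_1q_2\bigl(s_{11}[X^{(0)}]+s_{11}[X^{(1)}]\bigr).
\end{align*}
With $N=4$ one has $\eta=(2,0,2,0)$, and the signed sums of Corollary \ref{co:P} give
\begin{align*}
P_{(2,2)}=s_1[X^{(0)}]s_1[X^{(1)}]
+\frac{1-q_1q_2}{q_1-q_2}\bigl(s_{11}[X^{(0)}]+s_{11}[X^{(1)}]\bigr).
\end{align*}
The two results agree: $H_{(2,2)}[(1-q_2^{-1}\tau)X]=(q_2-q_1)(1-q_2^{-2})P_{(2,2)}$.
\end{example}

\begin{remark}
Polynomials in $\mathcal Y_1,\ldots,\mathcal Y_N$ that are invariant under $G$ commute with
the $T_a$ inside the blocks.
By Corollary \ref{co:P} and \eqref{Alt} they act diagonally on $\Delta_tP_\lambda[Y]$.
If $c\in B_i$ corresponds to the $j$th row of $\lambda$, the eigenvalue of $\mathcal Y_c$
on $E_\eta$ is $q_1^{N-1-i}\cdot q_1^{\lambda_j}q_2^{j-1}$.
So the usual Cherednik operators provide commuting eigenoperators for the wreath
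polynomials; compare \cite{OSW}.
\end{remark}

\section{Summary}\label{sec:sum}

From the layer recursion \eqref{rec} we obtained a representation of the ZF algebra
together with a commuting operator $Z$ (Theorem \ref{th:zf}), and we evaluated their
traces by fillings (Theorem \ref{th:fill}).
Joining the generators in each block into one fermionic operator gives a matrix product
formula for all wreath Macdonald polynomials (Theorem \ref{th:main}).
It determines the Schur coefficients of $P_\lambda$ (Corollary \ref{co:P}) and the
monomial coefficients of $H_\lambda$ (Corollary \ref{co:H}).
The sum over $G$ in \eqref{Hfill} is alternating unless we are in the situation of
Remark \ref{re:pos}.
Cancelling its signs in general remains an open problem.

\appendix

\section{Proof of Theorem \ref{th:main}}\label{ap:proof}

We first construct a symmetric function $\mathcal P_\lambda$ from $E_\eta$.
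A Cauchy identity will then show both that $\mathcal P_\lambda=P_\lambda$ and that it
computes the matrix product.

We use the standard formula for the Hecke antisymmetrizer \cite[Section 5.5]{M}:
\begin{align}\label{Alt}
\mathcal A:=\sum_{g\in G}(-t)^{-\ell(g)}T_g=\frac{\Delta_t}{\Delta}\Alt .
\end{align}
By \eqref{ZF}, replacing $\prod_{a\in B_i}C_a(x_a)$ by $\prod_{a\in B_i}\Psi_i(x_a)$ in every
block of a matrix product amounts to applying $\mathcal A$.
Under \eqref{xy} define
\begin{align*}
\mathcal P^N_\lambda=q_1^{-\nu(\lambda)}\Delta^{-1}\Alt E_\eta,\qquad
U^N_\lambda=\mathrm{span}\{E_{g\eta}:g\in G\}.
\end{align*}

\begin{lemma}\label{le:tri}
We have $\mathcal P^N_\lambda\in s_\lambda[Y]+\sum_{\kappa<\lambda}\K s_\kappa[Y]$.
A $G$-invariant polynomial $f$ satisfies $\Delta_tf\in U^N_\lambda$ if and only if it is a
multiple of $\mathcal P^N_\lambda$.
\end{lemma}

\begin{proof}
Attach to $\alpha\in\Z_{\ge0}^N$ the numbers $r\alpha_a+i(a)$.
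If two of them coincide, then $\Alt x^\alpha=0$.
Otherwise they are the beads of a partition $\kappa$ with the same core as $\lambda$, and
$\Delta^{-1}\Alt x^\alpha=\pm q_1^{\nu(\kappa)}s_\kappa[Y]$.

For $a<b$ we have $0\le i(b)-i(a)<r$.
So each step in (E2) replaces two of the attached numbers by two numbers lying weakly
between them and having the same sum.
The multiset is unchanged only for a step of the first kind inside a block.
No such step starts from $\eta$, because $\eta$ decreases in every block.
This proves the first claim.

By (E3) the space $U^N_\lambda$ is contained in the span of the $|G|$ elements $T_gE_\eta$,
and so equals it.
Since $\mathcal AT_g=\sgn(g)\mathcal A$, the image $\mathcal AU^N_\lambda\subset U^N_\lambda$
is spanned by $\mathcal AE_\eta=q_1^{\nu(\lambda)}\Delta_t\mathcal P^N_\lambda$.
If $f$ is $G$-invariant, every $T_a$ inside a block acts on $\Delta_tf$ by $-1$, so
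$\mathcal A$ acts on it by a nonzero scalar.
The second claim follows.
\end{proof}

\begin{lemma}\label{le:st}
There is $\mathcal P_\lambda\in s_\lambda+\sum_{\kappa<\lambda}\K s_\kappa$ in $\Lambda$ with
$\mathcal P_\lambda[Y]=\mathcal P^N_\lambda$ for all $N\ge\ell(\lambda)$.
\end{lemma}

\begin{proof}
It suffices to show $\mathcal P^N_\lambda|_{y_1=0}=\mathcal P^{N-1}_\lambda$ for
$N>\ell(\lambda)$.
In that case $0$ is a bead, so $\eta$ has exactly one zero entry in $B_0$.
Passing to $N-1$ deletes this bead and lowers the others by one.
So $B_i$ becomes the block $i-1$ for $i\ge1$, and $B_0\setminus\{1\}$ becomes the block
$r-1$, with its entries lowered by one.
Each block keeps its alphabet.

By \eqref{res}, setting $x_1=0$ maps $U^N_\lambda$ into the span of the
$E_\alpha(x_2,\ldots,x_N)$ with $(0,\alpha)\in G\eta$.
The first $N_0-1$ entries of such an $\alpha$ are positive.
Applying (E3) $N_0-1$ times, we get
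\begin{align*}
E_\alpha(x_2,\ldots,x_N)=\mathrm{const}\cdot x_2\cdots x_{N_0}\,
E_{\alpha'}(x_{N_0+1},\ldots,x_N,x_2/q,\ldots,x_{N_0}/q),
\end{align*}
where $\alpha'$ is obtained from $\eta(\lambda,N-1)$ by a permutation within blocks.
Since $q^{-1}=q_1^r$, the arguments of $E_{\alpha'}$ are $q_1$ times the variables \eqref{xy}
for $N-1$.
Also $\Delta_t|_{x_1=0}$ is a nonzero constant times $x_2\cdots x_{N_0}$ times the
polynomial $\Delta_t$ for $N-1$.
By Lemma \ref{le:tri}, $\mathcal P^N_\lambda|_{y_1=0}$ is therefore a multiple of
$\mathcal P^{N-1}_\lambda$.
Both have coefficient $1$ at $s_\lambda$.
\end{proof}

Let $*$ be the automorphism of $\K$ that inverts $q_1$ and $q_2$.
For a fixed core, the $\mathcal P^*_\kappa$ form a basis of $\Lambda$.
Let $\{Q_\kappa\}$ be the dual basis under the Hall pairing.
By Lemma \ref{le:st},
\begin{align}\label{Q}
Q_\kappa\in s_\kappa+\sum_{\kappa'>\kappa}\K s_{\kappa'} .
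\end{align}

\begin{lemma}\label{le:alt}
For variables $x_1,\ldots,x_l$, with $\Alt$ taken over all their permutations,
\begin{align*}
\Alt\Bigl(\prod_b\frac1{1-x_bz_b}\prod_{a<b}\frac{1-tx_az_b}{1-x_az_b}\Bigr)
=\frac{\prod_{a<b}(x_a-x_b)(z_a-tz_b)}{\prod_{a,b}(1-x_az_b)} .
\end{align*}
\end{lemma}

\begin{proof}
After clearing the denominator, the left side is $\det(\phi_a(x_{a'}))$ with
\begin{align*}
\phi_a(x)=\prod_{b<a}(1-xz_b)\prod_{b>a}(1-txz_b).
\end{align*}
These polynomials have degree at most $l-1$.
So the determinant is $\prod_{a<b}(x_a-x_b)$ times a function of $z$.
At $x_a=1/z_a$ the matrix is triangular, which gives the stated factor.
\end{proof}

Take finite alphabets $\Xi^{[i]}=\sum_k\xi^{[i]}_k$ and put
\begin{align*}
\mathcal G=\Bigl\langle\,\prod_{i=0}^{r-1}\Bigl(\prod_{a\in B_i}\Psi_i(x_a)
\prod_kC_0\bigl(q_1^i\xi^{[i]}_k\bigr)\Bigr)\Bigr\rangle_\eta,\qquad
V=Y+\frac{1-t^{-1}}{1-q_2^{-1}\tau}\,\Xi .
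\end{align*}

\begin{lemma}\label{le:ker}
$\mathcal G=\mathrm{const}\cdot\Delta_t\,Q_\lambda[M^{-1}V]$, with a constant in $\K$ and
$M$ as in \eqref{M}.
\end{lemma}

\begin{proof}
Let $J$ be the number of variables in $\Xi$; we call them holes.
Write (E4) in $J+N$ variables and set the first $J$ variables $z$ to zero.
By \eqref{res}, the result is
\begin{equation}\label{ker}
\begin{split}
&\sum_{\alpha\in\Z_{\ge0}^N}a_{(0^J,\alpha)}\,E_{(0^J,\alpha)}(\xi,x)\,E^*_\alpha(z)\\
&\qquad=\prod_{b=1}^N\Bigl(\frac1{1-x_bz_b}
\prod_{v\text{ left of }x_b}\frac{1-tvz_b}{1-vz_b}
\prod_v\frac{(qtvz_b;q)_\infty}{(qvz_b;q)_\infty}\Bigr),
\end{split}
\end{equation}
where $v$ runs over the holes and the $x_a$, and all holes stand on the left.

{\it Step 1: moving the holes.}
Suppose that a hole $x$ stands immediately to the left of $y=x_b$.
On the right side of \eqref{ker} the only factor that is not symmetric in $x,y$ satisfies
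\begin{align*}
t^{-1}T\,\frac{1-txz_b}{(1-xz_b)(1-yz_b)}=\frac1{1-xz_b}.
\end{align*}
So $t^{-1}T$ exchanges the roles of the two positions and preserves the form of the right
side.
By \eqref{ZF} it also turns $C_0C_b$ into $C_bC_0$.
We use these operators to move the holes of $\Xi^{[i]}$ directly behind $B_i$, give them the
arguments $q_1^i\xi_k^{[i]}$, and then apply $\mathcal A$ in the variables $x_a$.
By Proposition \ref{pr:E}, the coefficient of $E^*_\eta(z)$ on the left side has become
$a_{(0^J,\eta)}\,\mathcal G/\Omega_\eta$.

{\it Step 2: the right side.}
We apply \eqref{Alt} and Lemma \ref{le:alt} in each block.
The right side becomes $\Delta_t(x)\Delta^*_t(z)$ times an exponential.
In it, a variable $z_b$ in block $j$ and a variable $v$ in block $i$, or a hole $v$ behind
block $i$, contribute
\begin{align*}
\exp\sum_{k\ge1}\frac{(vz_b)^k}{k}
\Bigl(\theta(v\in B_j)+\frac{(1-t^k)\,q^{k\theta(i\ge j)}}{1-q^k}\Bigr).
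\end{align*}
Here $v\in B_j$ means that $v$ is one of the $x_a$ with $a\in B_j$.
Put $z_b=u^j\tilde z_b$ and $\tilde Z^{[j]}=\sum_{b\in B_j}\tilde z_b$, and recall that $v$
carries the factor $u^{-i}$. We have
\begin{align*}
\frac{u^{j-i}q^{\theta(i\ge j)}}{1-q}=\sum_{l\ge1,\ l\equiv j-i\ (\mathrm{mod}\ r)}u^l .
\end{align*}
So the exponential is the Cauchy kernel $\sum_\kappa s_\kappa[\tilde Z]s_\kappa[B]$ for
\begin{align*}
B=Y+\frac{(1-t)u\tau^{-1}}{1-u\tau^{-1}}(Y+\Xi)
=M^{-1}\Bigl(Y+\frac{(1-t)u\tau^{-1}}{1-ut\tau^{-1}}\,\Xi\Bigr)=M^{-1}V .
\end{align*}
The last equality uses $ut=q_2$, and $\kappa$ runs over the partitions with the same core as
$\lambda$. Hence the right side equals
\begin{align*}
\Delta_t(x)\sum_\kappa Q_\kappa[M^{-1}V]\;\Delta^*_t(z)\,\mathcal P^*_\kappa[\tilde Z].
\end{align*}

{\it Step 3: comparison.}
If $\ell(\kappa)>N$, then $\mathcal P^*_\kappa[\tilde Z]=0$ by triangularity.
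Otherwise Lemmas \ref{le:tri} and \ref{le:st}, with $*$ applied, show that
$\Delta^*_t(z)\mathcal P^*_\kappa[\tilde Z]$ is a combination of the $E^*_\alpha(z)$ with
$\alpha\in G\eta(\kappa,N)$.
These orbits are disjoint, so $E^*_\eta(z)$ occurs only for $\kappa=\lambda$.
Comparing its coefficients on the two sides proves the lemma.
\end{proof}

{\it Proof of Theorem \ref{th:main}.}
At $\Xi=0$, Proposition \ref{pr:E} and \eqref{Alt} give
\begin{align}\label{zero}
\mathcal G|_{\Xi=0}=q_1^{\nu(\lambda)}\Omega_\eta\,\Delta_t\,\mathcal P_\lambda[Y]\neq0 .
\end{align}
Choose $N$ so large that all $N_i\ge n$.
Then evaluation at $Y$ is injective on the degree $n$ part of $\Lambda$.
So Lemma \ref{le:ker} and \eqref{zero} show that $Q_\lambda[M^{-1}X]$ is a nonzero multiple
of $\mathcal P_\lambda$.
Equivalently, $\mathcal P_\lambda[MX]$ is a nonzero multiple of $Q_\lambda$.
This holds for every partition $\lambda$.

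By \eqref{P} we can write $P_\lambda=\sum_{\kappa\le\lambda}c_\kappa\mathcal P_\kappa$ with
$c_\lambda=1$.
Let $\kappa$ be minimal with $c_\kappa\neq0$.
By \eqref{Q}, $s_\kappa$ occurs in $P_\lambda[MX]$, so \eqref{P} forces $\kappa=\lambda$.
Therefore $P_\lambda=\mathcal P_\lambda$.

Now let $N\ge\ell(\lambda)$ be arbitrary.
Lemma \ref{le:ker} says that $\mathcal G$ is a constant times $\Delta_tP_\lambda[V]$, and
\eqref{zero} fixes the constant:
\begin{align*}
\mathcal G=q_1^{\nu(\lambda)}\Omega_\eta\,\Delta_t\,
P_\lambda\Bigl[Y+\frac{1-t^{-1}}{1-q_2^{-1}\tau}\,\Xi\Bigr].
\end{align*}
We have
\begin{align*}
\prod_kC_0(q_1^i\xi^{[i]}_k)=\exp\sum_{j\ge1}\frac{q_1^{ij}\,p_j[\Xi^{[i]}]\,I_j}{j}.
\end{align*}
So both sides are polynomials in the power sums $p_j[\Xi^{[i]}]$.
They agree for any number of holes, hence identically.
Substitute $p_j[\Xi^{[i]}]=p_j[X^{[i]}]/(1-t^{-j})$.
By \eqref{exp} the last product turns into $\prod_kZ(-tq_1^iX^{[i]}_k)$, and the argument of
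$P_\lambda$ turns into $Y+(1-q_2^{-1}\tau)^{-1}X$.
\qed

\end{document}
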